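# Mixed Ehrhart polynomials by minimizing convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main results in *Mixed Ehrhart polynomials* by Haase, Juhnke-Kubitzke, Sanyal and Theobald: the coefficient formula, non-negativity, and real-rootedness of the mixed $h^*$-polynomial of large dilates. We attach to each lattice point the minimizer of a strictly convex function. The negative terms of the discrete mixed volume then cancel point by point. The polynomiality theorems of Ehrhart and Bernstein–McMullen and Bihan's non-negativity theorem all follow from this cancellation. No triangulation, mixed subdivision, valuation theory or mixed volume theory is used.

## 1. Results and earlier work

Let $\mathbf P=(P_1,\dots,P_k)$ be lattice polytopes in $\mathbb R^d$, with $k,d\ge1$. For $J\subseteq[k]$ put $P_J=\sum_{j\in J}P_j$, where $P_\emptyset=\{0\}$. The *discrete mixed volume* is
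$$\operatorname{DMV}(\mathbf P)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\,|P_J\cap\mathbb Z^d|.$$
For non-negative integers $n,n_1,\dots,n_k$ put
$$\operatorname{ME}_{\mathbf P}(n)=\operatorname{DMV}(n\mathbf P),\qquad E_{\mathbf P}(n_1,\dots,n_k)=|(n_1P_1+\dots+n_kP_k)\cap\mathbb Z^d|.$$
The *mixed $h^*$-polynomial* and the *Eulerian polynomial* are
$$h^*_{\mathbf P}(z)=(1-z)^{d+1}\sum_{n\ge0}\operatorname{ME}_{\mathbf P}(n)z^n,\qquad A_d(z)=(1-z)^{d+1}\sum_{n\ge0}n^dz^n.$$

An *edge vector* of a polytope is the difference of the endpoints of an edge. Call $\mathbf P$ *independent* if one can choose an edge vector $w_i$ of each $P_i$ so that $w_1,\dots,w_k$ are linearly independent. If all $P_i$ are $d$-dimensional, this just means $k\le d$.

The abstract of [HJST] announces results on coefficients, non-negativity and real-rootedness. The following theorem contains all three.

**Theorem 1.**

**(a)** [HJST, Theorem 2.4] $E_{\mathbf P}$ is a polynomial $\sum_\alpha e_\alpha n_1^{\alpha_1}\cdots n_k^{\alpha_k}$ of degree at most $d$, and
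$$\operatorname{ME}_{\mathbf P}(n)=\sum_{\alpha\in\mathbb Z^k_{\ge1}}e_\alpha\, n^{|\alpha|},\qquad |\alpha|=\alpha_1+\dots+\alpha_k .$$
In particular, the coefficient of $n^i$ vanishes for $i<k$.

**(b)** [Bi; HJST, Theorem 3.1] $\operatorname{ME}_{\mathbf P}(n)\ge0$ for all integers $n\ge0$.

**(c)** [HJST, Theorem 4.5] As the integer $r$ tends to infinity,
$$\frac{h^*_{r\mathbf P}(z)}{r^d}\longrightarrow c\,A_d(z),\qquad\text{where } c=\sum_{J\subseteq[k]}(-1)^{k-|J|}\operatorname{vol}_d(P_J).$$

**(d)** [HJST, Corollary 4.6] Suppose that $\dim P_{[k]}=d$ and that $\mathbf P$ is independent. Then $c>0$. For all large $r$, the polynomial $h^*_{r\mathbf P}$ has $d$ simple real roots, the largest of which is $0$, and these converge to the roots of $A_d$. For such $r$, its coefficients of $z,\dots,z^d$ are positive, and its coefficient sequence is log-concave and unimodal. If $\mathbf P$ is not independent, then $h^*_{r\mathbf P}=0$ for all $r$.

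In [HJST], parts (c) and (d) assume that every $P_i$ is $d$-dimensional. Part (d) also corrects two slips in the statement of Corollary 4.6 there. The condition $k\le d$ is needed, by (a). The largest root is $0$ rather than negative, by [HJST, Lemma 4.2(i)].

### Previous proofs

In [HJST], part (a) is deduced from the Bernstein–McMullen theorem that $E_{\mathbf P}$ is a polynomial [Ber, M], and part (c) from Ehrhart's theorem [E]. Part (d) needs $c>0$, which is deduced from (a), Minkowski's expansion of volume into mixed volumes, and the positivity of mixed volumes. Part (b) is reproved there only for $k\in\{2,d-1,d\}$ and for equal polytopes.

Bihan [Bi] proved (b) in general using irrational mixed decompositions and an induction on dimension. The simplest general proofs I know are those of Jochemko and Sanyal [JS]. They use the polytope algebra, the Cayley trick and half-open dissections, and they sketch a second proof using Cayley cones. They also determine when $\operatorname{DMV}$ is positive. Their further results on monotonicity and on other valuations are not treated here.

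For ordinary $h^*$-polynomials, the analogues of (c) and (d) are in [BW, DF], with uniform bounds in [BSt, J, N].

### What is new

The new ingredient is formula (2) below and its three-step proof. It gives a direct proof of the following known statement.

**Theorem 2** (Bihan; Jochemko–Sanyal). *$\operatorname{DMV}(\mathbf P)$ is positive if $\mathbf P$ is independent, and zero otherwise.*

Our proof does not assume polynomiality. It therefore replaces all the geometric theorems on which [HJST] relies for Theorem 1: those of Ehrhart, Bernstein–McMullen, Minkowski and Bihan, and the positivity of mixed volumes. It involves no induction and no dissection of a polytope or cone, so lattice points on boundaries need no separate treatment.

The remaining deductions, in Section 3, are formal and use familiar ideas. Beyond elementary convexity and calculus, the only result we quote is Newton's inequality.

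## 2. Proof of Theorem 2

Fix $\varepsilon>0$ such that, for every $J$, each lattice point outside $P_J$ has distance greater than $\varepsilon$ from $P_J$. For $a=(a_1,\dots,a_k)\in(\mathbb R^d)^k$, define functions on $\mathbb R^d$ by
$$g(y)=\varepsilon\sqrt{1+|y|^2},\qquad f_i(y)=\max_{x\in P_i}\langle x,y-a_i\rangle,\qquad F_J=g+\sum_{j\in J}f_j .$$
The function $g$ is strictly convex and each $f_i$ is convex, so $F_J$ is strictly convex. Put
$$m_J(y)=\#\{p\in\mathbb Z^d:\ F_J-\langle p,\cdot\rangle\text{ has a local minimum at }y\}.$$
Let $H_i$ be the union of the finitely many hyperplanes through $a_i$ that are perpendicular to an edge of $P_i$.

**Step 1: lattice points are minima.** *For $p\in\mathbb Z^d$, the function $F_J-\langle p,\cdot\rangle$ has exactly one local minimizer $y_J(p)$ if $p\in P_J$, and none otherwise.*

By strict convexity, a local minimizer is global and unique. Up to a bounded error, the function equals
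$$\varepsilon|y|+\max_{x\in P_J}\langle x-p,y\rangle .$$
If $p\in P_J$, this is at least $\varepsilon|y|$, so a minimum exists. If $p\notin P_J$, let $q$ be the point of $P_J$ nearest to $p$. Along the ray in direction $p-q$, the expression equals $(\varepsilon-|p-q|)\,|y|$, which tends to $-\infty$. This proves the claim.

Thus $|P_J\cap\mathbb Z^d|=\sum_y m_J(y)$, with finitely many non-zero terms, and
$$\operatorname{DMV}(\mathbf P)=\sum_{y\in\mathbb R^d}\ \sum_{J\subseteq[k]}(-1)^{k-|J|}m_J(y).\tag{1}$$

**Step 2: cancellation.** *If $y\notin H_i$ for some $i$, the inner sum in (1) is zero.*

The face of $P_i$ on which $\langle\cdot,y-a_i\rangle$ is largest contains no edge, so it is a vertex $v\in\mathbb Z^d$. Hence $f_i=\langle v,\cdot\rangle+\text{const}$ near $y$. For $J\not\ni i$, the bijection $p\mapsto p+v$ now gives $m_J(y)=m_{J\cup\{i\}}(y)$. These two terms have opposite signs.

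**Step 3: general position.** *For all $a$ in a dense open set, $y_J(p)\notin H_i$ whenever $i\notin J$ and $p\in P_J\cap\mathbb Z^d$.*

There are finitely many triples $(i,J,p)$, so it suffices to treat one. The condition says that $\langle w,\,y_J(p)-a_i\rangle\ne0$ for every edge vector $w$ of $P_i$. It holds on a dense set because $y_J(p)$ does not depend on $a_i$.

It holds on an open set because $y_J(p)$ is continuous in $a$. Indeed, take any sphere centred at $y_J(p)$. On this sphere, $F_J-\langle p,\cdot\rangle$ exceeds its value at the centre by a positive margin. A small change of $a$ changes the function by a uniformly small amount, so it still has a local minimum inside the sphere.

Call such an $a$ *generic*. For generic $a$ and $y\in H_1\cap\dots\cap H_k$, Step 3 gives $m_J(y)=0$ unless $J=[k]$. With Step 2, equation (1) becomes
$$\boxed{\ \operatorname{DMV}(\mathbf P)=\sum_{y\in H_1\cap\dots\cap H_k}m_{[k]}(y).\ }\tag{2}$$
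The right side is non-negative, which already proves Bihan's theorem. The two cases of Theorem 2 follow by choosing the generic $a$ suitably.

**Suppose $\mathbf P$ is not independent.** A point $y\in\bigcap_iH_i$ satisfies $\langle w_i,y\rangle=\langle w_i,a_i\rangle$ for some edge vectors $w_i$ of $P_i$. These vectors satisfy a non-trivial relation $\sum_i\lambda_iw_i=0$, so $\sum_i\lambda_i\langle w_i,a_i\rangle=0$. Fix one relation for each of the finitely many choices of $(w_1,\dots,w_k)$, and take a generic $a$ outside the resulting hyperplanes. Then the sum in (2) is empty.

**Suppose $\mathbf P$ is independent.** Choose edges $S_i=[v_i,v_i+w_i]$ of $P_i$ with $w_1,\dots,w_k$ linearly independent, and let $L$ be the span of the $w_i$. Choose $u_i\in w_i^\perp$ such that $\langle\cdot,u_i\rangle$ is maximized on $P_i$ exactly along $S_i$. All nearby vectors of $w_i^\perp$ have the same property.

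Take a generic $a$ close to $(-u_1,\dots,-u_k)$. Let $y\in L$ be the unique solution of
$$\langle w_i,y\rangle=\langle w_i,a_i\rangle\qquad(i=1,\dots,k).$$
Then $y\in\bigcap_iH_i$ and $y$ is close to $0$. So $y-a_i\in w_i^\perp$ is close to $u_i$, and $\langle\cdot,y-a_i\rangle$ is maximized on $P_i$ along $S_i$.

The gradient $\nabla g(y)$ is a multiple of $y$, so $\nabla g(y)=\sum_it_iw_i$ for some real $t_i$. Put
$$x_i=v_i+(\lceil t_i\rceil-t_i)w_i\in S_i,\qquad p=\nabla g(y)+\sum_ix_i=\sum_i\bigl(v_i+\lceil t_i\rceil w_i\bigr)\in\mathbb Z^d .$$
The point $y$ minimizes $g-\langle\nabla g(y),\cdot\rangle$ by convexity. It also minimizes each $f_i-\langle x_i,\cdot\rangle$, since $f_i\ge\langle x_i,\cdot-a_i\rangle$ with equality at $y$. Hence it minimizes their sum $F_{[k]}-\langle p,\cdot\rangle$. So $m_{[k]}(y)\ge1$, and (2) is positive. $\square$

## 3. Proof of Theorem 1

**(a)** Give the empty tuple discrete mixed volume $1$. By inclusion–exclusion, any lattice polytopes $Q_1,\dots,Q_N$ satisfy
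$$|(Q_1+\dots+Q_N)\cap\mathbb Z^d|=\sum_{I\subseteq[N]}\operatorname{DMV}(Q_i:i\in I).$$
Let $D_\alpha$ be the discrete mixed volume of the tuple consisting of $\alpha_i$ copies of $P_i$ for each $i$. Since $n_iP_i$ is the sum of $n_i$ copies of $P_i$, we obtain
$$E_{\mathbf P}(n_1,\dots,n_k)=\sum_{\alpha\in\mathbb Z_{\ge0}^k}D_\alpha\binom{n_1}{\alpha_1}\cdots\binom{n_k}{\alpha_k}.\tag{3}$$
More than $d$ vectors in $\mathbb R^d$ are always dependent, so Theorem 2 gives $D_\alpha=0$ for $|\alpha|>d$. Thus $E_{\mathbf P}$ is a polynomial of degree at most $d$.

By definition, $\operatorname{ME}_{\mathbf P}(n)=\sum_J(-1)^{k-|J|}E_{\mathbf P}(n\mathbf 1_J)$, where $\mathbf 1_J$ is the indicator vector of $J$. This alternating sum turns a product $\prod_i\varphi_i(n_i)$ into $\prod_i(\varphi_i(n)-\varphi_i(0))$. Applying it to the monomial expansion of $E_{\mathbf P}$ and to (3) gives
$$\operatorname{ME}_{\mathbf P}(n)=\sum_{\alpha\in\mathbb Z^k_{\ge1}}e_\alpha n^{|\alpha|}=\sum_{\alpha\in\mathbb Z^k_{\ge1}}D_\alpha\binom n{\alpha_1}\cdots\binom n{\alpha_k}.\tag{4}$$

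**(b)** Apply Theorem 2 to $n\mathbf P$.

**(c)** The number $|rP_J\cap\mathbb Z^d|/r^d$ is a Riemann sum for $\operatorname{vol}_d(P_J)$, so $c$ is the coefficient of $n^d$ in $\operatorname{ME}_{\mathbf P}$. Therefore
$$\operatorname{ME}_{r\mathbf P}(n)/r^d=\operatorname{ME}_{\mathbf P}(rn)/r^d\longrightarrow cn^d$$
coefficientwise. Now apply the map $\varphi\mapsto(1-z)^{d+1}\sum_{n\ge0}\varphi(n)z^n$. It sends $\binom{n+d-j}{d}$ to $z^j$ for $0\le j\le d$. So it is a linear, hence continuous, map between the spaces of polynomials of degree at most $d$, and (c) follows.

**(d)** If $\mathbf P$ is not independent, neither is any dilate. Then $\operatorname{ME}_{r\mathbf P}=0$ by Theorem 2.

Now let $\mathbf P$ be independent, with $\dim P_{[k]}=d$. By (4),
$$c=\sum_{\alpha\in\mathbb Z^k_{\ge1},\ |\alpha|=d}\frac{D_\alpha}{\alpha_1!\cdots\alpha_k!},$$
and every term is non-negative. The edge vectors of all the $P_i$ together span $\mathbb R^d$, so an independent choice $w_1,\dots,w_k$ extends to a basis of edge vectors. If $\alpha_i$ of the basis vectors are taken from $P_i$, then $D_\alpha>0$ by Theorem 2. Hence $c>0$.

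It is classical that $A_d$ has $d$ simple real roots, the largest being $0$. To recall the proof, put $R_d=A_d/(1-z)^{d+1}$. Then $R_1=z/(1-z)^2$, $R_{d+1}=zR_d'$, and $R_d\to0$ as $z\to-\infty$. By Rolle's theorem, $d$ distinct zeros of $R_d$ in $(-\infty,0]$ give $d$ distinct negative zeros of $R_{d+1}$, which also vanishes at $0$.

Choose arbitrarily small disjoint intervals in $(-\infty,0)$ around the $d-1$ negative roots of $A_d$. By (c), for large $r$ the polynomial $h^*_{r\mathbf P}$ is non-zero and changes sign on each interval. Also $h^*_{r\mathbf P}(0)=\operatorname{ME}_{\mathbf P}(0)=0$. Its degree is at most $d$, so this accounts for all its roots and shows that they converge to those of $A_d$. Thus
$$h^*_{r\mathbf P}(z)=\gamma\,z\prod_{i=1}^{d-1}(z+b_i)$$
with distinct $b_i>0$. The coefficient of $z$ is $\operatorname{ME}_{\mathbf P}(r)>0$. Hence $\gamma>0$, and the coefficients $h_1^*,\dots,h_d^*$ are all positive.

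By Newton's inequalities [HLP, §2.22], the coefficients of a real-rooted polynomial with non-negative coefficients satisfy $(h_i^*)^2\ge h^*_{i-1}h^*_{i+1}$. So the ratios $h^*_{i+1}/h^*_i$, for $1\le i<d$, are non-increasing. Together with $h_0^*=0$, this gives unimodality. $\square$

## 4. Remarks

**An extension.** Let $K\subseteq\mathbb R^d$ be any non-empty compact convex set. Add $\max_{x\in K}\langle x,y\rangle$ to every $F_J$, and replace $P_J$ by $K+P_J$, including in the choice of $\varepsilon$. Steps 1–3 then hold word for word and give
$$\sum_{J\subseteq[k]}(-1)^{k-|J|}\,|(K+P_J)\cap\mathbb Z^d|\ \ge\ 0 .$$

**Sources of the ideas.** I have not found the argument of Section 2 in the literature, but its ingredients have precedents.

- Shifting normal fans into general position is the device of Betke [Bet] and Huber–Sturmfels [HS] for computing mixed volumes.
- Step 2 is dual to the cancellation of cells with a vertex summand in a mixed subdivision [Bi, §3].
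- Viewing points of a polytope as slopes of a convex function is familiar from the moment map [F, §4.2].
- Perturbing without changing the lattice points, as $g$ does, is in the spirit of irrational decompositions [BSo, Bi].
- Identity (3) is [JS, Theorem 2.2]. There it is derived from polynomiality, while here it is used to prove polynomiality.
- The passage from the leading coefficient to the Eulerian polynomial and its roots follows the idea of [BW, DF, HJST].
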